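\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An upper bound for $R(3,\ldots,3)$ in terms of\\ the VC-dimension of the color classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a $k$-coloring of $K_n$ without monochromatic triangles, in which each color class has VC-dimension at most $d$, has $n\le(10^4d\ln k)^{8k}$. This gains a superexponential factor over the factorial bound when $d\le k^{1/8-\varepsilon}$, and it is sharp up to the constant in the exponent when $\ln k\le d\le k$. It follows that, for large $k$, every extremal coloring has at least $k/20$ colors of VC-dimension greater than $k^{1/50}$. The bound for unrestricted colorings is not improved.
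\end{abstract}

\section{Introduction}\label{sec:intro}
Let $R_k(3)=R(3,\ldots,3)$ be the smallest $n$ for which any coloring of the edges of $K_n$ with $k$ colors has a monochromatic triangle. As in~\cite{Tatarevic}, colorings without such a triangle are called \emph{good}. Greenwood and Gleason~\cite{GG} proved $R_k(3)\le e\,k!+1$. Later work has changed only the constant, and Tatarevic's bound $R_4(3)\le60$~\cite{Tatarevic} lowers it to $e-1/4$ for $k\ge4$. In 2026, OpenAI~\cite{OpenAI} proved $R_k(3)\ge k^{(1/3-o(1))k}$, which disproved the Schur--Erd\H{o}s conjecture that the growth is exponential.

We determine how complicated the color classes must be for such growth to occur. Write $N_i(v)$ for the set of vertices joined to $v$ in color $i$. A vertex set $F$ is \emph{shattered} in color $i$ if each of its subsets equals $F\cap N_i(v)$ for some $v$. The \emph{VC-dimension of color $i$} is the largest size of such a set.

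Fox, Pach and Suk~\cite{FPS} proved $n\le2^{O(k)}$ for good colorings in which the single set system formed by the neighborhoods \emph{in all colors together} has bounded dual VC-dimension. That hypothesis restricts how different colors interact. It can fail badly even when every color has VC-dimension one (Section~\ref{sec:compare}). Our hypothesis concerns one color at a time, and it allows the dimension to be a power of $k$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $d\ge1$. If every color of a good $k$-coloring of $K_n$ has VC-dimension at most $d$, then
\[
n\le(10^4d\ln k)^{8k}.
\]
More generally, if a $k$-coloring of $K_n$ has no monochromatic $K_p$, where $p\ge3$, and at most $h$ of its colors have VC-dimension greater than $d$, then
\[
n\le\bigl((10^4d\ln k)^{8k}\,(14k)^{3h}\bigr)^{p-2}.
\]
\end{theorem}

The construction of~\cite{OpenAI} gives a lower bound of the same form.

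\begin{corollary}\label{cor:sharp}
For $\ln k\le d\le k$, the largest order of a good $k$-coloring in which every color has VC-dimension at most $d$ is $d^{\Theta(k)}$, as $k\to\infty$.
\end{corollary}

Theorem~\ref{thm:main} also constrains the colorings that determine $R_k(3)$.

\begin{corollary}\label{cor:extremal}
For all large $k$, every good $k$-coloring on $R_k(3)-1$ vertices has at least $k/20$ colors of VC-dimension greater than $k^{1/50}$.
\end{corollary}

These results fall short of the main open problem on the upper side. We do not prove $R_k(3)=o(k!)$. We show that a good coloring whose order is close to $k!$ would need linearly many colors of polynomial VC-dimension.

\subsection{Proof roadmap}\label{sec:roadmap}
The factorial bound comes from passing repeatedly to a largest color neighborhood. Each step removes one color and may shrink the vertex set by a factor of $k$. We lower this price to a polynomial $m$ in $d\ln k$. A color of density above $1/m$ can be removed directly, so suppose that all colors are sparser. We then remove many colors at once.

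A color class of small VC-dimension is approximated by a union of few rectangles $A\times B$. Taken over all colors, these \emph{tiles} nearly partition the set of pairs (Section~\ref{sec:tiles}). Tiles of different colors are nearly disjoint, so their row sets and their column sets cannot both be independent. Hence the tile containing $(u,v)$ is correlated with the tile of another pair in the same row, or in the same column.

We exploit this correlation by halving the rows or the columns, over and over. After $L=O(d^2\ln^2k)$ halvings, a constant fraction of the pairs lie in a rectangle where their own color has constant density. A halving can at most double a density. At some intermediate time, therefore, one rectangle contains many colors whose densities are all close to $1/m$. We call this rectangle \emph{crowded} (Section~\ref{sec:crowded}).

Entering a crowded rectangle costs a factor of at most $2^L$. Inside it, we remove $L$ different colors at a price of $O(m)$ each (Section~\ref{sec:batch}). The entry cost is then only a constant per color. In Section~\ref{sec:sharp}, we deduce the two corollaries.

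The approximation by tiles is the regularity lemma for bounded VC-dimension~\cite{AFN,LS}. The passage from a partition into rectangles to a short sequence of splits is a theme of communication complexity. It goes back to Aho, Ullman and Yannakakis~\cite{AUY}, and Harsha, Jain and Radhakrishnan~\cite{HJR} proved an approximate version for product distributions. We give an entropy proof of the form we need. The new step is to stop the splitting early, at a crowded rectangle.

\section{Preliminaries}\label{sec:prelim}

\subsection{Colorings, rectangles and parameters}\label{sec:notation}
Until Section~\ref{sec:sharp}, we fix a coloring $c$ as in the second part of Theorem~\ref{thm:main}. A color is \emph{exceptional} if its VC-dimension exceeds $d$, and \emph{ordinary} otherwise.

A \emph{rectangle} is a set $A\times B$, where the \emph{sides} $A$ and $B$ are nonempty vertex sets that may overlap. The pair $(u,v)$ has color $c(uv)$ if $u\ne v$, and has no color if $u=v$. The \emph{density} of a color in a rectangle is the fraction of its pairs that have this color. We put
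\begin{equation}\label{eq:parameters}
D=\lceil7d\ln(54k)\rceil,\qquad L=192D^2,\qquad s=2^{15}L^3,\qquad m=16Ls=2^{19}L^4.
\end{equation}

For a nonempty vertex set $X$, let $\omega_i(X)$ be the largest order of a color-$i$ clique in $X$. A single vertex counts as a clique, so $1\le\omega_i(X)\le p-1$. If $u\in X$ and $X'$ is a nonempty subset of $X\cap N_i(u)$, then
\begin{equation}\label{eq:drop}
\omega_i(X')\le\omega_i(X)-1.
\end{equation}
We say that passing from $X$ to $X'$ \emph{spends} color $i$. Along a decreasing sequence of nonempty sets, each color can be spent at most $p-2$ times.

\subsection{Packing and entropy}\label{sec:tools}
\begin{theorem}[Haussler~\cite{Haussler}]\label{thm:packing}
Let $\mathcal F$ be a family of subsets of a finite set $X$ with VC-dimension at most $d$, and let $0<\eta\le1$. If any two members of $\mathcal F$ have symmetric difference larger than $\eta|X|$, then $|\mathcal F|\le e(d+1)(2e/\eta)^d$.
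\end{theorem}

Entropy $H$ and mutual information $I$ are taken with natural logarithms. Besides the chain rule, we use Pinsker's inequality~\cite{CT}: if the joint law of $Z$ and $W$ is at total variation distance $\tau$ from the product of their laws, then $I(Z;W)\ge2\tau^2$.

\subsection{The two branches}\label{sec:branches}
\begin{definition}[Light set]\label{def:light}
A vertex set $X$ is \emph{light} if $|X|$ is a power of two, $|X|\ge2^L$, every color has density at most $1/m$ in $X\times X$, and every exceptional color has density at most $1/(1200k^3)$ there.
\end{definition}

\begin{definition}[Tiling]\label{def:tiling}
A \emph{tiling} of $X$ is a family of at most $e^D-1$ rectangles in $X\times X$, called \emph{tiles}, with three properties. Each tile is labeled by a color. Tiles with the same label are disjoint. All but a $1/(400k^2)$ fraction of the pairs in $X\times X$ are \emph{clean}, meaning that the pair lies in exactly one tile and its color is the label of that tile.
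\end{definition}

\begin{definition}[Crowded rectangle]\label{def:crowded}
A rectangle $A\times B\subseteq X\times X$ is \emph{crowded in $X$} if $|A|,|B|\ge2^{-L}|X|$ and at least $s$ colors have density in $(1/m,2/m]$ in $A\times B$.
\end{definition}

The following three propositions, proved in Sections~\ref{sec:tiles} to~\ref{sec:batch}, handle light sets.

\begin{proposition}[Tiles]\label{prop:tiles}
Every light set has a tiling.
\end{proposition}

\begin{proposition}[Crowding]\label{prop:crowded}
A light set with a tiling has a crowded rectangle.
\end{proposition}

\begin{proposition}[A batch of colors]\label{prop:batch}
If $X$ has a crowded rectangle, then there are distinct colors $i_1,\ldots,i_L$ and vertices $u_1,\ldots,u_L\in X$ with
\[
|X\cap N_{i_1}(u_1)\cap\cdots\cap N_{i_L}(u_L)|\ge(64m)^{-L}|X|.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from the three propositions]
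We first suppose that $L\le k$. Start with the whole vertex set $X$, and repeat the following step while $|X|\ge2^L$. Choose $Y\subseteq X$ whose size is the largest power of two not exceeding $|X|$. Then $|Y|>|X|/2$ and $|Y|\ge2^L$.

If $Y$ is not light, some color $i$ has too large a density $\rho$ in $Y\times Y$. Some $u\in Y$ has $|Y\cap N_i(u)|\ge\rho|Y|$, and we replace $X$ by this set. Either we spend a color and lose a factor of at most $2m$, or we spend an exceptional color and lose a factor of at most $2400k^3$.

If $Y$ is light, the three propositions let us spend $L$ distinct colors and lose a factor of at most $2(64m)^L\le(128m)^L$.

By~\eqref{eq:drop}, the process stops, and
\[
n\le2^L\,(128m)^{(p-2)k}\,(2400k^3)^{(p-2)h}
\le\bigl((256m)^k(14k)^{3h}\bigr)^{p-2}.
\]

Now suppose that $L>k$. Any set $X$ with at least two vertices has a color neighborhood of size at least $(|X|-1)/k\ge|X|/(2k)$. Hence $n\le(2k)^{(p-2)k}\le(256m)^{(p-2)k}$.

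Finally, $256m=2^{27}\cdot192^4D^8\le(144D)^8$. Since $k\ge2$, we have $D\le8d\ln(54k)\le56d\ln k$. Thus $256m\le(10^4d\ln k)^8$ in both cases.
\end{proof}

\section{Tiling a light set}\label{sec:tiles}

\begin{proof}[Proof of Proposition~\ref{prop:tiles}]
Let $X$ be light, put $\eta=1/(4800k^3)$, and fix an ordinary color $i$. The sets $N_i(v)\cap X$, for $v\in X$, form a family of VC-dimension at most $d$. Choose a maximal subfamily whose pairwise symmetric differences exceed $\eta|X|$. By Theorem~\ref{thm:packing}, its size is at most
\[
e(d+1)(2e/\eta)^d\le(12e/\eta)^d\le(54k)^{3d}.
\]
Assign each $v\in X$ to a member of the subfamily that differs from $N_i(v)\cap X$ in at most $\eta|X|$ vertices. This partitions $X$ into at most $(54k)^{3d}$ parts. The color-$i$ neighborhoods of two vertices in the same part differ in at most $2\eta|X|$ vertices of $X$.

A \emph{cell} is a product of two parts. The tiles labeled $i$ are the cells in which color $i$ has density greater than $1/2$. They are pairwise disjoint. Call a pair an \emph{$i$-error} if it has color $i$ and lies in none of these tiles, or if it lies in one of them and does not have color $i$.

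Let $G$ be the indicator function of color $i$. Choose $u,v\in X$ uniformly and independently. Then choose $u'$ and $v'$ uniformly and independently from the parts of $u$ and $v$. The vertex $v$ is uniform and independent of $(u,u')$, so $G(u,v)\ne G(u',v)$ with probability at most $2\eta$. The vertex $u'$ is uniform and independent of $(v,v')$, so $G(u',v)\ne G(u',v')$ with probability at most $2\eta$.

Conditional on a cell in which color $i$ has density $\rho$, the values $G(u,v)$ and $G(u',v')$ differ with probability $2\rho(1-\rho)\ge\min(\rho,1-\rho)$. The right side is the fraction of $i$-errors in the cell. Thus the $i$-errors form at most a $4\eta$ fraction of $X\times X$.

We do this for every ordinary color. The number of tiles is at most $k(54k)^{6d}\le e^D-1$. A pair that is not clean is diagonal, has an exceptional color, or is an $i$-error for some ordinary $i$. These three kinds occupy fractions of at most
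\[
2^{-L},\qquad k\cdot\frac1{1200k^3},\qquad k\cdot4\eta.
\]
Each is at most $1/(1200k^2)$, so we have a tiling.
\end{proof}

\section{Finding a crowded rectangle}\label{sec:crowded}
Let $X$ be a light set with a fixed tiling. For a clean pair, let $Z(u,v)$ be its tile. For any other pair, put $Z(u,v)=*$. The function $Z$ takes at most $e^D$ values.

\subsection{Information in a row or a column}\label{sec:information}
\begin{definition}[Open rectangle]\label{def:open}
A rectangle in $X\times X$ is \emph{open} if every color has density less than $1/4$ in it, and at most a $1/(100k^2)$ fraction of its pairs are not clean.
\end{definition}

\begin{lemma}[A useful probe]\label{lem:probe}
Let $(u,v)$ be a uniform pair in an open rectangle $A\times B$. Then some $v_0\in B$ satisfies $I(Z(u,v);Z(u,v_0))\ge1/8$, or some $u_0\in A$ satisfies $I(Z(u,v);Z(u_0,v))\ge1/8$.
\end{lemma}

\begin{proof}
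Let $(u',v')$ be an independent copy of $(u,v)$. Let $\phi$, $\psi$ and $\pi$ be the laws of
\[
\bigl(Z(u,v),Z(u,v')\bigr),\qquad
\bigl(Z(u,v),Z(u',v)\bigr),\qquad
\bigl(Z(u,v),Z(u',v')\bigr).
\]
Then $\pi$ is the product of the marginals of $\phi$, and also of $\psi$. We show that $\phi$ and $\psi$ cannot both be close to $\pi$.

Let $\alpha$, $\beta$ and $\mu$ be the uniform probability measures on $A$, $B$ and $A\times B$. For tiles $T=A_T\times B_T$ and $T'=A_{T'}\times B_{T'}$, we have
\[
\phi(T,T')\le\alpha(A_T\cap A_{T'})\,\beta(B_T)\,\beta(B_{T'}),\qquad
\psi(T,T')\le\alpha(A_T)\,\alpha(A_{T'})\,\beta(B_T\cap B_{T'}).
\]
Multiplying these gives
\begin{equation}\label{eq:product}
\phi(T,T')\,\psi(T,T')\le\mu(T\cap T')\,\mu(T)\,\mu(T').
\end{equation}

Let $g$ be the number of tiles containing $(u,v)$. Always $g\le k$, and $g=1$ on clean pairs. As the rectangle is open,
\[
\sum_{T\ne T'}\mu(T\cap T')=\mathbb E\,g(g-1)\le0.01,\qquad
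\sum_T\mu(T)=\mathbb E\,g\le1.01.
\]
Here and below, sums over $T\ne T'$ run over ordered pairs of distinct tiles. By~\eqref{eq:product} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:overlap}
\sum_{T\ne T'}\min\bigl(\phi(T,T'),\psi(T,T')\bigr)\le\sqrt{0.01}\cdot1.01=0.101.
\end{equation}

On the other hand, the event $Z(u,v)=T$ fixes the color of $(u,v)$, so its probability is less than $1/4$. Therefore
\[
\sum_{T\ne T'}\pi(T,T')\ge1-\frac2{100k^2}-\frac14>0.7.
\]
Pointwise, $\min(\phi,\psi)\ge\pi-(\pi-\phi)_+-(\pi-\psi)_+$. With~\eqref{eq:overlap}, this shows that the total variation distances of $\phi$ and $\psi$ from $\pi$ add up to more than $1/2$.

Suppose that the distance of $\phi$ exceeds $1/4$, the other case being symmetric. Pinsker's inequality gives $I(Z(u,v);Z(u,v'))\ge1/8$. Since $v'$ is independent of $(u,v)$,
\[
I\bigl(Z(u,v);Z(u,v')\mid v'\bigr)=I\bigl(Z(u,v);Z(u,v'),v'\bigr)\ge1/8.
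\]
The left side is the average of $I(Z(u,v);Z(u,v_0))$ over $v_0\in B$, so a suitable $v_0$ exists.
\end{proof}

\begin{lemma}[An equal split]\label{lem:split}
Let $(u,v)$ be a uniform pair in an open rectangle whose side sizes are divisible by $2^{3D}$. One side can be divided into $2^{3D}$ equal parts so that $I(Z(u,v);J)\ge1/16$, where $J$ is the resulting subrectangle containing $(u,v)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:probe} and symmetry, we may assume that $W=Z(u,v_0)$ satisfies $I(Z(u,v);W)\ge1/8$. Order the first side so that vertices with the same value of $W$ are consecutive, and cut it into $2^{3D}$ equal intervals.

The value of $W$ changes fewer than $e^D$ times along this order, so $W$ is constant on all but at most $e^D$ intervals. On each remaining interval its entropy is at most $D$. As $D\ge4$,
\[
H(W\mid J)\le D\,e^D\,8^{-D}\le1/16.
\]
The chain rule gives $I(Z(u,v);J)\ge I(Z(u,v);W)-H(W\mid J)\ge1/16$.
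\end{proof}

\subsection{The halving sequence}\label{sec:halving}
A \emph{halving sequence} is a sequence of partitions $\mathcal P_0,\ldots,\mathcal P_L$ of $X\times X$ into rectangles. It starts with $\mathcal P_0=\{X\times X\}$. We obtain $\mathcal P_{j+1}$ by cutting one side of each rectangle of $\mathcal P_j$ into two equal parts. All sides that occur have at least $2^{-L}|X|$ vertices. For a pair $(u,v)$ with $u\ne v$, let $\rho_j(u,v)$ be the density of the color $c(uv)$ in the rectangle of $\mathcal P_j$ containing that pair.

\begin{lemma}[Reaching a dense color]\label{lem:dense}
There are a halving sequence and an index $t\le L$ such that $\rho_t(u,v)\ge1/4$ for at least $1/8$ of the pairs in $X\times X$.
\end{lemma}

\begin{proof}
We build the sequence in $64D$ rounds of $3D$ halvings each. At the start of a round, every side size is a power of two and at least $2^{3D}$, because $|X|$ is a power of two and $|X|\ge2^L$. We divide each open rectangle as in Lemma~\ref{lem:split}, through $3D$ successive halvings. We halve the other rectangles $3D$ times in any way.

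Let $o_r$ be the fraction of pairs that lie in open rectangles at the start of round $r$. Consider the entropy of $Z(u,v)$, for a uniform pair in $X\times X$, conditional on its current rectangle. This quantity is nonnegative and starts at no more than $D$. By Lemma~\ref{lem:split}, round $r$ lowers it by at least $o_r/16$. Hence $\sum_r o_r\le16D$, and some round has $o_r\le1/4$. Let $\mathcal P_t$ be the partition at the start of that round.

At most a $1/(400k^2)$ fraction of all pairs are not clean. By Markov's inequality, the rectangles of $\mathcal P_t$ in which this fraction exceeds $1/(100k^2)$ cover at most a quarter of $X\times X$. The open rectangles also cover at most a quarter. Each remaining rectangle has a color of density at least $1/4$, and the pairs of that color satisfy $\rho_t\ge1/4$. Together these pairs make up at least $1/8$ of $X\times X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crowded}]
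Take the sequence of Lemma~\ref{lem:dense} and a pair with $\rho_t\ge1/4$. Since $X$ is light, $\rho_0\le1/m$. A halving at most doubles a density, so $\rho_{j+1}\le2\rho_j$. The first index $j$ with $\rho_j>1/m$ therefore lies in $\{1,\ldots,L\}$ and has $\rho_j\le2/m$.

It follows that, for one value of $j$, at least a $1/(8L)$ fraction of all pairs have $\rho_j\in(1/m,2/m]$. By averaging, some rectangle of $\mathcal P_j$ has at least a $1/(8L)$ fraction of its pairs in colors whose density there lies in $(1/m,2/m]$. The number of these colors is at least $m/(16L)=s$, so the rectangle is crowded.
\end{proof}

\section{Removing a batch of colors}\label{sec:batch}
Let $A\times B$ be crowded in $X$, and let $S$ be a set of exactly $s$ colors with density in $(1/m,2/m]$. For $i\in S$, $u\in A$ and $v\in B$, put
\[
a_i(u)=\frac{|N_i(u)\cap B|}{|B|},\qquad b_i(v)=\frac{|N_i(v)\cap A|}{|A|},\qquad\theta=\frac1{256L^2}.
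\]
By~\eqref{eq:parameters}, $\theta^2=8/m$. We first show that, on one of the two sides, many vertices spread their edges over many colors of $S$. For $v\in B$, define
\[
S(v)=\{i\in S:b_i(v)<\theta\},\qquad w(v)=\sum_{i\in S(v)}b_i(v).
\]

\begin{lemma}[The spread side]\label{lem:spread}
After exchanging $A$ and $B$ if necessary, at least a $1/(128L)$ fraction of the vertices $v\in B$ have $w(v)\ge1/(128L)$.
\end{lemma}

\begin{proof}
Fix $i\in S$. The averages of $a_i$ and $b_i$ both equal the density of color $i$, which is at most $2/m$. By Markov's inequality, the pairs $(u,v)$ with $a_i(u)\ge\theta$ and $b_i(v)\ge\theta$ occupy a fraction of at most
\[
\Bigl(\frac2{m\theta}\Bigr)^2=\frac1{2m}
\]
of $A\times B$. So the color-$i$ pairs with $a_i(u)<\theta$ or $b_i(v)<\theta$ occupy a fraction of more than $1/(2m)$. Summing over $S$ gives more than $s/(2m)=1/(32L)$.

Exchanging the sides if necessary, we may assume that at least a $1/(64L)$ fraction of the pairs $(u,v)$ have a color $i\in S$ with $b_i(v)<\theta$. This fraction is the average of $w$ over $B$. Since $0\le w\le1$, the lemma follows.
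\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:batch}]
Choose $i_1,\ldots,i_L\in S$ and $u_1,\ldots,u_L\in A$ uniformly and independently. Say that $v\in B$ \emph{survives} if the colors $i_j$ are distinct and $v\in N_{i_j}(u_j)$ for all $j$.

Suppose that $w(v)\ge1/(128L)$. Deleting fewer than $L$ colors from $S(v)$ lowers the sum defining $w(v)$ by less than $L\theta=1/(256L)$. Hence $v$ survives with probability at least
\[
s^{-L}\sum_{\substack{i_1,\ldots,i_L\in S(v)\\ \text{distinct}}}\ \prod_{j=1}^Lb_{i_j}(v)
\ \ge\ s^{-L}\Bigl(\frac1{256L}\Bigr)^L=(16m)^{-L}.
\]
By Lemma~\ref{lem:spread}, the expected number of survivors is at least
\[
\frac{|B|}{128L}\,(16m)^{-L}\ge(64m)^{-L}|X|,
\]
where we used $128L\le2^L$ and $|B|\ge2^{-L}|X|$. Some outcome has at least this many survivors. It has at least one, so its colors are distinct.
\end{proof}

\section{Sharpness and extremal colorings}\label{sec:sharp}

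\subsection{The two corollaries}\label{sec:corollaries}
We use the following bound, which is also stated in~\cite{Steiner}.

\begin{theorem}[OpenAI~{\cite[Chapter 9, Theorem 1.1]{OpenAI}}]\label{thm:lower}
There is a constant $c_0>0$ such that $R_k(3)\ge(c_0k^{1/3}/\ln k)^k$ for all large $k$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
For $d\ge\ln k$, Theorem~\ref{thm:main} gives $n\le d^{(16+o(1))k}$.

For the lower bound, put $k_0=\lfloor d/\log_2d\rfloor$ and $q=\lfloor k/k_0\rfloor$. Take a good $k_0$-coloring on $n_0=R_{k_0}(3)-1$ vertices. For large $d$, the factorial bound gives $n_0+1\le k_0^{k_0}\le2^d$.

Our vertices are the words of length $q$ over these $n_0$ letters. If two words first differ at position $j$, and their letters there are joined in color $i$, we give them the color $(j,i)$. In a monochromatic triangle, the three words would have distinct letters at one position, and these letters would form a monochromatic triangle. So the coloring is good. It uses at most $k$ colors. As $qk_0\ge(1-1/\log_2d)k$, Theorem~\ref{thm:lower} shows that its order is
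\[
n_0^q\ge d^{(1/3-o(1))k}.
\]

Let $F$ be a nonempty set shattered in color $(j,i)$. It lies in one neighborhood of that color, so its words share their first $j-1$ letters. A word with a different prefix has no neighbor of color $(j,i)$ in $F$. For a word with the same prefix, its neighbors of that color in $F$ depend only on its $j$th letter. Thus $2^{|F|}\le n_0+1\le2^d$, and every color has VC-dimension at most $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extremal}]
Otherwise, Theorem~\ref{thm:main} applies with $p=3$, $d=\lfloor k^{1/50}\rfloor$ and $h=\lfloor k/20\rfloor$. It gives
\[
R_k(3)-1\le k^{(8/50+3/20+o(1))k}=k^{(0.31+o(1))k},
\]
contrary to Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Separate and joint dimension}\label{sec:compare}
The dual VC-dimension of a set system is the largest $r$ for which some $r$ of its sets have all $2^r$ Venn regions nonempty. The following example shows that, for the system of all neighborhoods considered in~\cite{FPS}, it can be linear in $k$ while each color has VC-dimension one.

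Take the binary words of length $r$ and further vertices $z_1,\ldots,z_r$, and use three disjoint palettes. Color a pair of words by their first differing position, the edge $z_iz_j$ by $\min(i,j)$, and the edge from $z_j$ to a word $x$ by $(j,x_j)$. There are fewer than $4r$ colors. Each class is a disjoint union of complete bipartite graphs, so the coloring is good and each color has VC-dimension at most one. However, the $r$ neighborhoods $N_{(j,1)}(z_j)$ have all their Venn regions nonempty.

\section{Scope and verification}\label{sec:scope}
The VC-dimension enters only through Proposition~\ref{prop:tiles}. An arbitrary triangle-free graph need not be approximable by few rectangles, as a random subgraph of a complete bipartite graph shows. This is why the argument does not bound $R_k(3)$ itself. We also leave open whether the factor $\ln k$ in Theorem~\ref{thm:main} is necessary. Removing it would give an exponential bound whenever each color has bounded VC-dimension.

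The proofs use no computer calculation. The argument and the text were produced by an AI system and have not been formally verified.

\end{document}
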